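\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcU}{\mathcal U}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{On the Flow Control Problem for an Unreliable Machine\\ with Several Part Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the flow control problem of Kimemia and Gershwin for a failure-prone machine that produces $n$ part types. For quadratic surplus costs we solve the problem in closed form for every $n$. A hedging point policy with linear switching surfaces is optimal among all adapted controls, and the minimal average cost is a weighted sum of $n$ single-part costs. We also construct optimal policies for convex costs with ordered curvatures, and for two part types with arbitrary convex costs. The proofs combine a verification theorem for shadow prices with Picard iterations that produce the switching surfaces.
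\end{abstract}

\section{Introduction}
The flow control problem for an unreliable machine is a stochastic control problem in which a producer must follow a steady demand for $n$ part types with a machine that fails and is repaired at random times. Stock protects against the backlog that builds up during repairs, but it is costly to hold. With several part types the producer must also decide how the machine is shared when the backlogs are cleared.

Let $\alpha_t$ be $1$ when the machine is up and $0$ when it is down, and let $d=(d_1,\ldots,d_n)$ be the demand rates. A control is a process of production rates $u_t\in\R^n_+$ with $\sum_i u_{i,t}\le\alpha_t$. It generates the \emph{surplus}
\begin{equation}\label{eq:X}
X_t=x+\int_0^t(u_s-d)\,ds,
\end{equation}
whose positive and negative coordinates are stock and backlog. Given a convex cost rate $g(x)=\sum_i g_i(x_i)$, one seeks to minimize the discounted or the average cost,
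\begin{equation}\label{eq:J}
J_\gamma(x,u):=\E\int_0^\infty e^{-\gamma t}g(X_t)\,dt,\qquad
J(x,u):=\limsup_{T\to\infty}\frac1T\,\E\int_0^Tg(X_t)\,dt .
\end{equation}

The problem goes back to Kimemia and Gershwin~\cite{KG}, who proposed to steer the surplus towards a target, the \emph{hedging point}. For one part type it was solved in~\cite{AK} (discounted cost) and~\cite{BK} (average cost). A treatment by co-states is given in~\cite{KPS}. For several part types there is a general dynamic programming theory~\cite{SZ}, but the optimal way to share the machine has been known only in special cases. In~\cite{GAC} the value function was approximated by a quadratic, which leads to linear switching surfaces. For two part types with piecewise linear costs, an optimal hedging point policy was partially characterized in~\cite{SD}, and completely so for special parameter values. Conditions under which it is optimal to hold no stock are given in~\cite{PS98,VC}. Monotone switching curves are known to be optimal in related discrete models with two products~\cite{Ha,Chen}.

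Another line of work optimizes within a restricted class of policies. In~\cite{PS97} the stationary law of the surplus was computed for linear switching curves when $n=2$. For larger $n$ it was computed for \emph{prioritized} hedging point policies, which serve the parts in a fixed order and decompose into single-part systems. The best prioritized policy for quadratic costs and a given order was found in~\cite{ShuP}, and the choice of order was studied in~\cite{SCP}. To our knowledge, no solution among all controls has been available for general parameters and $n\ge2$, for either quadratic or piecewise linear costs.

The purpose of this article is to give such solutions. We assume exponential up times and allow a general repair time distribution. The main result, Theorem~\ref{thm:quad}, concerns $g(x)=\sum_ic_ix_i^2$ and any $n$. It says that the machine should always work on the parts with the largest positive index $c_i(z_i-x_i)$, and it gives the hedging point $z$ and the minimal average cost in closed form. The rule has the form of the generalized $c\mu$ rule, which is asymptotically optimal for queues in heavy traffic~\cite{vM}. Here it is exactly optimal at every load, whereas the best prioritized policy can be more costly by a factor close to $n$. Two further results concern other costs. Theorem~\ref{thm:n} solves the problem for any $n$ when the curvatures of the $g_i$ are suitably ordered, by means of $n$ fixed point equations in three variables each. Theorem~\ref{thm:two} treats $n=2$ with arbitrary convex costs, including piecewise linear ones. It determines the whole switching curve from one scalar equation that involves neither the value function nor the hedging point. Piecewise linear costs with $n\geq3$ are not covered.

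Section~\ref{sec:prelim} contains the assumptions and two lemmas. In Section~\ref{sec:ver} we prove a verification theorem, which is the sufficiency part of the minimum principle (cf.~\cite{Rishel,KPS}) in the form that we need. In Section~\ref{sec:exist} we construct policies that satisfy its conditions. Section~\ref{sec:quad} gives the explicit solution for quadratic costs.

\section{Preliminaries}\label{sec:prelim}
Each part type is measured in units of the machine time needed to make it, so that processing times do not appear. The up periods are exponential with rate $p>0$, the repair periods are copies of a random variable $R\in(0,\infty)$, and all these periods are independent. The process $\alpha$ is right-continuous, $\alpha_0=1$, and $(\mcF_t)$ is its natural filtration. On $\{\alpha_t=1\}$ the process $(\alpha_{t+s})_{s\ge0}$ has, given $\mcF_t$, the law of $\alpha$. We use the following notation:
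\begin{itemize}
\item $\rho_k:=d_1+\cdots+d_k$, $\rho:=\rho_n$ and $\kappa:=1+p\E[R]$. Thus $1/\kappa$ is the long-run fraction of time that the machine is up.
\item $\Delta:=\{v\in\R^n_+:\sum_iv_i\le1\}$, and $\mcU$ is the set of progressively measurable $u$ with $u_t\in\alpha_t\Delta$ for almost every $t$.
\item $m_i:=-g_i'$, where $g_i'$ is the right derivative, and $m(x):=(m_1(x_1),\ldots,m_n(x_n))$.
\item $\med$ is the median of three numbers, and inequalities between vectors hold componentwise.
\end{itemize}

\begin{ass}\label{ass:main}
\begin{enumerate}[(i)]
\item All $d_i$ are positive and $\rho<1$.
\item Each $g_i:\R\to[0,\infty)$ is convex, tends to infinity at $\pm\infty$, and satisfies $g_i(\xi)\le C(1+|\xi|^q)$ for some $q\ge1$.
\item Whenever the average cost is considered, $\kappa\rho<1$ and $\E[R^{q+1}]<\infty$.
\end{enumerate}
\end{ass}

Since $X$ has bounded speed and the $m_i$ have polynomial growth, all discounted expectations below are finite.

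\medskip
\noindent\textbf{Problem 1.} Given $x\in\R^n$, find $u^*\in\mcU$ that minimizes $J_\gamma(x,\cdot)$ for a given $\gamma>0$, or that minimizes $J(x,\cdot)$.
\medskip

We describe a feedback policy by the motion it produces while the machine is up.

\begin{defn}
Let $K\subset\R^n$ be closed and such that $K-td\subset K$ for $t\ge0$. A \emph{flow} on $K$ is a Borel semigroup of maps $\phi_t:K\to K$, $t\geq 0$, such that each path $t\mapsto\phi_t(x)$ is Lipschitz, starts at $x$ and has $d+\partial_t\phi_t(x)\in\Delta$ for almost every $t$. We let $X^x$ be the process that starts at $x\in K$, follows $\phi$ during up periods and has velocity $-d$ during repairs. The corresponding control is denoted by $u^x\in\mcU$.
\end{defn}

\subsection{Conditioning on the first failure}
Let $E\subset\R^N$ and $\bar d\in\R^N$ satisfy $E-t\bar d\subset E$ for $t\ge0$. Unless we say otherwise, $\bar d=d$. For a Borel function $v$ of polynomial growth on $E$ we put $\|v\|_r:=\sup\{|v(y)|:y\in E,\ |y|\le r\}$ and
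\[
\mcA v(y):=v(y)+p\,\E\int_0^Re^{-\gamma t}v(y-t\bar d)\,dt,\qquad
\mcB v(y):=p\,\E\big[e^{-\gamma R}v(y-R\bar d)\big].
\]
The next lemma is the usual iteration over the jumps of a piecewise deterministic process (cf.~\cite{Gugerli}).

\begin{lem}\label{lem:picard}
Let $\mu$ be a Borel function of polynomial growth on $E$. Let $\Phi_t$, $t\geq0$, be operators on such functions, with $\Phi_t0=0$, with $\Phi_tf(y)$ Borel in $(t,y)$, and with $\|\Phi_tf-\Phi_tf'\|_r\le\|f-f'\|_{r+Lt}$ for a constant $L$. Then the equation
\begin{equation}\label{eq:fix}
D=\int_0^\infty e^{-(\gamma+p)t}\,\Phi_t(\mcA\mu+\mcB D)\,dt
\end{equation}
has exactly one solution of polynomial growth. The Picard iterates $D^j$, started from $D^0=0$, satisfy $\|D^j-D\|_r\le C(1+r)^{C}\vartheta^j$. Here $\vartheta<1$, and the constants depend on $\mu$ only through its growth bound.
\end{lem}

\noindent\emph{Proof.} We may assume that $L\ge|\bar d|$. Write $\mcT D$ for the right-hand side of \eqref{eq:fix}, and let $T_j$ be the time at which the $j$th repair ends. The assumption on $\Phi_t$ gives $\|\mcT v-\mcT v'\|_r\le\E[e^{-\gamma T_1}\|v-v'\|_{r+LT_1}]$. If $v-v'$ has polynomial growth, iteration yields
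\[
\|\mcT^jv-\mcT^jv'\|_r\le\E\big[e^{-\gamma T_j}\|v-v'\|_{r+LT_j}\big]\le C(1+r)^{C}\,\E[e^{-\gamma T_j/2}]=C(1+r)^{C}\vartheta^j,
\]
where $\vartheta:=\E[e^{-\gamma T_1/2}]<1$. This proves uniqueness. With $v=0$ and $v'=\mcT0$ it shows that the iterates converge at the stated rate. By the one-step estimate, their limit is a fixed point.\qed

\begin{lem}\label{lem:res}
Let $\phi$ be a flow on $K$ and let $\mu$ be a Borel function of polynomial growth on $K$. Then $x\mapsto\E\int_0^\infty e^{-\gamma t}\mu(X^x_t)\,dt$ is the unique solution of polynomial growth of \eqref{eq:fix} with $\Phi_tf=f\circ\phi_t$.
\end{lem}

\noindent\emph{Proof.} Conditioning on the first up period and the first repair period shows that the function is a solution. Uniqueness follows from Lemma~\ref{lem:picard}.\qed

\section{A verification theorem}\label{sec:ver}
In this section the $g_i$ are continuously differentiable. To a flow on $K$ we associate the \emph{prices}
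\[
\pi_i(x):=\E\int_0^\infty e^{-\gamma t}m_i(X^x_{i,t})\,dt,\qquad x\in K .
\]
The price $\pi_i$ is the marginal value of a unit of part $i$ when future production is left unchanged.

\begin{defn}\label{def:ver}
A flow $\phi$ on $K$ is a \emph{verification flow} with hedging point $z\in K$ if:
\begin{enumerate}[a)]
\item $\pi(z)=0$.
\item For every $x\in K$ and almost every $t$, the rate $d+\partial_t\phi_t(x)$ maximizes $v\mapsto\pi(\phi_t(x))\cdot v$ over $\Delta$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:ver}
Let $\phi$ be a verification flow. Let $x\in K$, $x'\in\R^n$ and $u\in\mcU$, and let $X$ be the surplus generated by $u$ from $x'$. Then
\begin{equation}\label{eq:ver}
J_\gamma(x',u)\ge J_\gamma(x,u^x)-\pi(x)\cdot(x'-x)+\E\int_0^\infty e^{-\gamma t}Q(X_t,X^x_t)\,dt,
\end{equation}
where $Q(y',y):=g(y')-g(y)+m(y)\cdot(y'-y)\ge0$. In particular, $u^x$ minimizes $J_\gamma(x,\cdot)$, and
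\begin{equation}\label{eq:global}
J_\gamma(z,u^z)\le J_\gamma(x',u)\qquad\text{for all }x'\in\R^n,\ u\in\mcU .
\end{equation}
\end{thm}

\noindent\emph{Proof.} We have $X_t-X^x_t=x'-x+\int_0^t(u_s-u^x_s)\,ds$. By Fubini's theorem,
\[
\E\int_0^\infty e^{-\gamma t}m(X^x_t)\cdot(X_t-X^x_t)\,dt=\pi(x)\cdot(x'-x)+\int_0^\infty e^{-\gamma s}\,\E\big[(u_s-u^x_s)\cdot P_s\big]\,ds,
\]
where $P_s:=\E[\int_s^\infty e^{-\gamma(t-s)}m(X^x_t)\,dt\,|\,\mcF_s]$. On $\{\alpha_s=0\}$ both controls vanish. On $\{\alpha_s=1\}$ we have $P_s=\pi(X^x_s)$, so $(u_s-u^x_s)\cdot P_s\le0$ by b). Thus the last integral is non-positive, and \eqref{eq:ver} follows from the definition of $Q$. For the two consequences take $x'=x$ and $x=z$, respectively.\qed

\section{Existence}\label{sec:exist}
We now construct verification flows. The idea is to look for the \emph{differences} of the prices. These satisfy closed equations of the form \eqref{eq:fix}, and the switching surfaces are the zero sets of the functions $\mcA\mu+\mcB D$. The discount rate $\gamma>0$ is fixed until Section~\ref{sec:avg}.

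\subsection{Any number of part types}

\begin{ass}\label{ass:curv}
Each $g_i$ is differentiable, and the difference quotients of $g_i'$ lie in $[c_i^-,c_i^+]\subset(0,\infty)$. Put $L_1^\pm:=1$ and, recursively for $k<n$,
\[
\chi_k:=\frac{L_k^+}{L_k^-},\qquad \lambda_k^+:=\frac{\chi_kc_{k+1}^+}{c_k^-},\qquad \lambda_k^-:=\frac{c_{k+1}^-}{\chi_kc_k^+},\qquad L_{k+1}^\pm:=1+L_k^\pm\lambda_k^\pm .
\]
We assume that $\lambda_k^+\le d_k/d_{k+1}$ for all $k<n$.
\end{ass}

By induction, the assumption gives
\begin{equation}\label{eq:Lbound}
1\le L_k^-\le L_k^+\le\rho_k/d_k .
\end{equation}

\begin{rem}\label{rem:curv}
If $g_i(\xi)=c_i\xi^2$, then $\chi_k=1$ and $\lambda_k^\pm=c_{k+1}/c_k$. The assumption then reads $c_1d_1\ge\cdots\ge c_nd_n$, which can always be arranged by relabeling. If these inequalities are strict, it also holds for all costs whose second derivatives are uniformly close to the $2c_i$. Far from the quadratic case, the induction behind \eqref{eq:Lbound} shows that it holds whenever $\rho_kd_{k+1}c_{k+1}^+\le d_k^2c_k^-$ for all $k<n$.
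\end{rem}

It is convenient to add a dummy part with $x_{n+1}=d_{n+1}=0$ and $m_{n+1}=0$. We construct functions $\psi_1,\ldots,\psi_n$ one at a time, with $x_k=\psi_k(x_{k+1})$ as the $k$th switching surface. Let $\Lambda_1$ be the identity. Suppose that we have a function $\Lambda_k:\R\to\R$ with difference quotients in $[L_k^-,L_k^+]$, and let $\Gamma_k$ be its inverse. On
\[
E_k:=\{(s,a,b)\in\R^3:s\le\Lambda_k(a)\}
\]
define $\mu_k(s,a,b):=m_k(a)-m_{k+1}(b)$, the direction $\bar d:=(\rho_k,d_k,d_{k+1})$, and
\[
\phi^k_t(s,a,b):=\Big(s+(1-\rho_k)t,\ \max\big\{a-d_kt,\ \Gamma_k(s+(1-\rho_k)t)\big\},\ b-d_{k+1}t\Big).
\]
The variables $s,a,b$ stand for $x_1+\cdots+x_k$, $x_k$ and $x_{k+1}$. The maps $\phi^k_t$ have bounded speed and preserve $E_k$. By \eqref{eq:Lbound}, the translations by $-t\bar d$ also preserve $E_k$. Lemma~\ref{lem:picard} thus gives a unique solution of
\begin{equation}\label{eq:Dk}
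D_k(y)=\int_0^\infty e^{-(\gamma+p)t}f_k^+(\phi^k_t(y))\,dt,\qquad f_k:=\mcA\mu_k+\mcB D_k .
\end{equation}
The iterates are continuous, and hence so are $D_k$ and $f_k$. Put $F_k(a,b):=f_k(\Lambda_k(a),a,b)$.

\begin{prop}\label{prop:psi}
The function $f_k$ is non-increasing in $s$ and $a$, and non-decreasing in $b$. For each $b$ the function $F_k(\cdot,b)$ is strictly decreasing and has a zero $\psi_k(b)$. If $k<n$, the difference quotients of $\psi_k$ lie in $[\lambda_k^-,\lambda_k^+]$. The function $\psi_n$ is a constant $z_n$.
\end{prop}

\noindent\emph{Proof.} For $y=(s,a,b)$ and $y'=(s',a',b')$ in $E_k$, write $y\prec y'$ if for some $h\ge0$ one of the following two lines holds:
\begin{align}
s-s'&\ge L_k^-h,& a-a'&\ge h/\chi_k,& b-b'&\le h/\lambda_k^+,\label{eq:ord1}\\
s'-s&\le L_k^+h,& a'-a&\le\chi_kh,& b'-b&\ge h/\lambda_k^-.\label{eq:ord2}
\end{align}
For $h=0$ both lines say that $s'\le s$, $a'\le a$ and $b'\ge b$. When $k=n$ we allow only this case. Call a function $v$ \emph{monotone} if $y\prec y'$ implies $v(y)\le v(y')$.

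Under \eqref{eq:ord1} we have $\mu_k(y')-\mu_k(y)\ge c_k^-h/\chi_k-c_{k+1}^+h/\lambda_k^+=0$. Under \eqref{eq:ord2} we have $\mu_k(y')-\mu_k(y)\ge-c_k^+\chi_kh+c_{k+1}^-h/\lambda_k^-=0$. Hence $\mu_k$ is monotone. Both \eqref{eq:ord1} and \eqref{eq:ord2} are preserved by translations. They are also preserved by $\phi^k_t$, because the difference quotients of $\Gamma_k$ lie in $[1/L_k^+,1/L_k^-]$. It follows that all Picard iterates are monotone, and so are $D_k$, $f_k$ and $f_k-\mu_k$. The case $h=0$ gives the first assertion. It also shows that the difference quotients of the continuous function $F_k(\cdot,b)$ are at most $-c_k^-$, which gives the second.

Let $k<n$ and $a=\psi_k(b)$. If $b'<b$ and $h=\lambda_k^+(b-b')$, then \eqref{eq:ord1} holds for the points $(\Lambda_k(a),a,b)$ and $(\Lambda_k(a-h),a-h,b')$. Thus $F_k(a-h,b')\ge0$, that is, $\psi_k(b')\ge\psi_k(b)-\lambda_k^+(b-b')$. If $b'>b$ and $h=\lambda_k^-(b'-b)$, then \eqref{eq:ord2} gives in the same way $F_k(a+h,b')\ge0$, that is, $\psi_k(b')\ge\psi_k(b)+\lambda_k^-(b'-b)$. Finally, $f_n$ does not depend on $b$.\qed

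\medskip
For $k<n$ the function $\Lambda_{k+1}(b):=b+\Lambda_k(\psi_k(b))$ has difference quotients in $[L_{k+1}^-,L_{k+1}^+]$, so the construction continues. At its end we set $z_k:=\psi_k(z_{k+1})$ for $k<n$, and
\[
K:=\{x\in\R^n:x_k\le\psi_k(x_{k+1})\text{ for }k=1,\ldots,n\}.
\]
Every $x\in K$ satisfies $x\le z$. Since $\lambda_k^+d_{k+1}\le d_k$, the $k$th inequality is preserved as long as neither part $k$ nor part $k+1$ is produced. In particular $K-td\subset K$.

For $x\in K$ let $j(x)$ be the first $k$ with $x_k<\psi_k(x_{k+1})$, and let $j(z):=n+1$. Put $S_k(x):=x_1+\cdots+x_k$. Induction on $k$ gives
\begin{equation}\label{eq:S}
S_k(x)\le\Lambda_k(x_k),\quad\text{with equality if and only if }j(x)\ge k .
\end{equation}
The policy is the following. At $z$ we produce at the rates $d$. If $j=j(x)\le n$, the whole capacity goes to parts $1,\ldots,j$ and keeps the surplus on the first $j-1$ surfaces:
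\[
x_j(t)=\Gamma_j\big(S_j(x)+(1-\rho_j)t\big),\qquad x_k(t)=\psi_k(x_{k+1}(t))\quad\text{for }k<j .
\]
These $j$ coordinates increase, and their sum grows at rate $1-\rho_j$. The production rates therefore lie in $\Delta$. The surplus stays in $K$ and reaches the $j$th surface in finite time, and then $j$ increases. This defines a flow $\phi$ on $K$.

\begin{thm}\label{thm:n}
Under Assumption~\ref{ass:curv}, $\phi$ is a verification flow with hedging point $z$. Consequently, $u^x$ minimizes $J_\gamma(x,\cdot)$ for every $x\in K$, and \eqref{eq:global} holds.
\end{thm}

\noindent\emph{Proof.} Fix $x\in K$ and $k\le n$. Write $x(t):=\phi_t(x)$ and $y_k(x):=(S_k(x),x_k,x_{k+1})$, which belongs to $E_k$ by \eqref{eq:S}. Let $t_k$ be the first time at which $j(x(t))>k$.

\medskip\noindent\textbf{Step 1} We show that $y_k(x(t))=\phi^k_t(y_k(x))$ for $t\le t_k$. Until $t_k$ the whole capacity goes to parts with indices at most $k$. This gives the first and third coordinates. We always have $x_k(t)\ge x_k-d_kt$, with equality while $j<k$. By \eqref{eq:S} we also have $x_k(t)\ge\Gamma_k(S_k(x(t)))$, with equality when $j\geq k$. This gives the second coordinate.

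\medskip\noindent\textbf{Step 2} We show that
\begin{equation}\label{eq:match}
f_k\big(y_k(x(t))\big)=f_k^+\big(\phi^k_t(y_k(x))\big)\qquad\text{for all }t\ge0 .
\end{equation}
For every $x'\in K$, Proposition~\ref{prop:psi} and \eqref{eq:S} give $f_k(y_k(x'))\ge F_k(x'_k,x'_{k+1})\ge0$, with equalities if $j(x')>k$. By Step 1 this proves \eqref{eq:match} for $t\le t_k$. It also shows that the left-hand side vanishes for $t\ge t_k$. After $t_k$ the first two coordinates of $\phi^k_t(y_k(x))$ increase, and the third does not increase. Hence $f_k(\phi^k_t(y_k(x)))\le0$, and the right-hand side vanishes too.

\medskip\noindent\textbf{Step 3} We identify the prices. We have $y_k(x-td)=y_k(x)-t\bar d$. By \eqref{eq:Dk} and \eqref{eq:match}, the function $D_k\circ y_k$ therefore solves the linear equation of Lemma~\ref{lem:res} with $\mu(x)=m_k(x_k)-m_{k+1}(x_{k+1})$. With $\pi_{n+1}:=0$ we conclude that
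\[
\pi_k-\pi_{k+1}=D_k\circ y_k\ge0\qquad\text{on }K .
\]
If $j(x)>k$, then $t_k=0$ and $D_k(y_k(x))=0$. Thus $\pi(z)=0$. At a point with $j(x)=j\le n$ we have $\pi_1=\cdots=\pi_j\ge\pi_{j+1}\ge\cdots\ge\pi_n\ge0$, while the whole capacity goes to parts $1,\ldots,j$. This proves a) and b) of Definition~\ref{def:ver}, and Theorem~\ref{thm:ver} applies.\qed

\begin{rem}
By Step 2, $f_k$ passes from non-negative to non-positive values along $\phi^k_t(y_k(x))$. The integral in \eqref{eq:Dk} is then the largest integral of $e^{-(\gamma+p)t}f_k$ over an interval $[0,T]$. So on $y_k(K)$, \eqref{eq:Dk} is the recursion for the Snell envelope of a piecewise deterministic process~\cite{Gugerli}. Stopping means starting to produce part $k+1$ or, for $k=n$, starting to idle.
\end{rem}

For later use we record the formula
\begin{equation}\label{eq:flown}
x_k(t)=\min\Big\{\psi_k(x_{k+1}(t)),\ \max\big\{x_k-d_kt,\ \Gamma_k(S_k(x)+(1-\rho_k)t)\big\}\Big\}.
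\end{equation}
For $t\le t_k$ it follows from Step 1. For $t>t_k$ it holds because $\psi_k(x_{k+1}(t))=x_k(t)=\Gamma_k(S_k(x(t)))$ and $S_k(x(t))\le S_k(x)+(1-\rho_k)t$. The definition of the flow and this formula use only the bounds on the difference quotients of the $\psi_k$.

\subsection{Two part types}
For $n=2$ we need no condition on the curvatures. Let $\ell_1:=(1-d_1,-d_2)$ and $\ell_2:=(-d_1,1-d_2)$ be the velocities when only one part is produced, and let $\mu(x):=m_1(x_1)-m_2(x_2)$. The median is $1$-Lipschitz for the maximum norm. Lemma~\ref{lem:picard} thus gives a unique solution on $\R^2$ of
\begin{equation}\label{eq:D2}
D(x)=\int_0^\infty e^{-(\gamma+p)t}\med\big\{f(x+t\ell_1),\,0,\,f(x+t\ell_2)\big\}\,dt,\qquad f:=\mcA\mu+\mcB D .
\end{equation}
The function $\mu$ is non-increasing in $x_1$ and non-decreasing in $x_2$. The iterates inherit this property, and so do $D$ and $f$.

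A \emph{switching curve} is a map $\sigma:\R\to\R^2$ with non-decreasing coordinates and $\sigma_1(w)+\sigma_2(w)=w$. Given $\sigma$ and a point $z=\sigma(w^*)$, we define a flow on $K:=\{x\le z\}$. If $x_i<\sigma_i(x_1+x_2)$, only part $i$ is produced. On the curve the surplus moves along the curve at full capacity until it reaches $z$, where it stays. With $w_t:=\min\{x_1+x_2+(1-\rho)t,\,w^*\}$ this reads
\begin{equation}\label{eq:flow2}
[\phi_t(x)]_i=\med\big\{x_i-d_it,\ \sigma_i(w_t),\ x_i+(1-d_i)t\big\},\qquad i=1,2 .
\end{equation}
Indeed, the coordinate that is not produced stays below its value at $z$, so the curve is reached no later than the level $w^*$. On the curve the rates are at least $d_i$ and sum to at most one. By \eqref{eq:flow2}, $\phi_t(x)$ is non-decreasing in $x$. It is also continuous in $(x,w^*,\sigma)$, with locally uniform convergence for $\sigma$.

\begin{thm}\label{thm:two}
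Let $n=2$. There are a switching curve $\sigma$ and a point $z=\sigma(w^*)$ such that:
\begin{enumerate}[(i)]
\item $f(\xi,w-\xi)\ge0$ for $\xi<\sigma_1(w)$ and $f(\xi,w-\xi)\le0$ for $\xi>\sigma_1(w)$.
\item The control $u^x$ given by \eqref{eq:flow2} minimizes $J_\gamma(x,\cdot)$ for every $x\le z$, and \eqref{eq:global} holds.
\end{enumerate}
If the $g_i$ are differentiable, one can take $\sigma_1(w)$ to be the smallest zero of $\xi\mapsto f(\xi,w-\xi)$, and $w^*$ to be any level for which $\pi_1(z)=0$.
\end{thm}

\noindent\emph{Proof.} In Steps 1--3 the $g_i$ are differentiable, so that $\mu$, $D$ and $f$ are continuous.

\medskip\noindent\textbf{Step 1} We construct the curve. By monotonicity, $f(x+(\xi,-\xi))$ decreases to $\inf f$ as $\xi\to\infty$, for every $x$. The same holds for $D$ and $\mu$, and $\inf\mu=m_1(+\infty)-m_2(-\infty)<0$. Suppose that $\inf f\ge0$. Monotone convergence in \eqref{eq:D2} gives $\inf D=\inf f/(\gamma+p)$, and then
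\[
\inf f\le\inf\mu+p\inf D<\inf f,
\]
which is absurd. Thus $\inf f<0$, and symmetrically $\sup f>0$. The continuous non-increasing function $\xi\mapsto f(\xi,w-\xi)$ therefore has a smallest zero $\sigma_1(w)$. Put $\sigma_2(w):=w-\sigma_1(w)$.

Let $w'>w$. For $\xi<\sigma_1(w)$ we have $f(\xi,w'-\xi)\ge f(\xi,w-\xi)>0$. Moreover, $f(\sigma_1(w)+w'-w,\sigma_2(w))\le0$. Hence $0\le\sigma_1(w')-\sigma_1(w)\le w'-w$, and $\sigma$ is a switching curve that satisfies (i).

\medskip\noindent\textbf{Step 2} We show that $\pi_1-\pi_2=D$ on $K$, for any choice of $w^*$. Since the rates lie in $\Delta$, monotonicity of $f$ gives
\[
f(x+t\ell_1)\le f(\phi_t(x))\le f(x+t\ell_2).
\]
Before the curve is reached, either $\phi_t(x)=x+t\ell_1$ and $f(\phi_t(x))\ge0$, or $\phi_t(x)=x+t\ell_2$ and $f(\phi_t(x))\le0$. Afterwards $f(\phi_t(x))=0$. In all cases $f(\phi_t(x))$ equals the median in \eqref{eq:D2}, and the claim follows from Lemma~\ref{lem:res}. The same argument shows that $D\ge0$ where only part $1$ is produced, $D\le0$ where only part $2$ is produced, and $D=0$ on the curve.

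\medskip\noindent\textbf{Step 3} We choose $w^*$. The common value $\pi_1(z)=\pi_2(z)$ is continuous in $w^*$, by \eqref{eq:flow2} and dominated convergence. Since $z_i-d_it\le X^z_{i,t}\le z_i$,
\[
m_i(z_i)/\gamma\le\pi_i(z)\le\int_0^\infty e^{-\gamma t}m_i(z_i-d_it)\,dt,\qquad i=1,2 .
\]
As $w^*\to-\infty$, some $z_i$ tends to $-\infty$ and its lower bound becomes positive. As $w^*\to\infty$, some $z_i$ tends to $\infty$ and its upper bound becomes negative. Hence $\pi(z)=0$ for some $w^*$. For any such level and $x\le z$ we have $X^x\le X^z$, so that $\pi(x)\ge\pi(z)=0$. Together with Step 2 this shows that $\phi$ is a verification flow, and (ii) follows from Theorem~\ref{thm:ver}.

\medskip\noindent\textbf{Step 4} For general $g_i$ let $g_i^\varepsilon(\xi):=\varepsilon^{-1}\int_0^\varepsilon g_i(\xi+y)\,dy$, $0<\varepsilon\le1$. These functions are differentiable and satisfy Assumption~\ref{ass:main}(ii) uniformly in $\varepsilon$. As $\varepsilon\to0$ we have $g_i^\varepsilon\to g_i$ locally uniformly and $m_i^\varepsilon\to m_i$ pointwise. Each Picard iterate converges pointwise by dominated convergence. The uniform estimate in Lemma~\ref{lem:picard} then gives $D^\varepsilon\to D$ and $f^\varepsilon\to f$ pointwise.

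Let $(\sigma^\varepsilon,z^\varepsilon)$ be given by Steps 1--3. Started at $z^\varepsilon$, the surplus stays there until the first failure. Thus \eqref{eq:global} gives $g^\varepsilon(z^\varepsilon)/(\gamma+p)\le J^\varepsilon_\gamma(0,0)$, and the points $z^\varepsilon$ are bounded. The curves have $1$-Lipschitz coordinates and pass through these points. Along a subsequence, $z^\varepsilon\to z$ and $\sigma^\varepsilon\to\sigma$ locally uniformly. Property (i) passes to the limit. For $x\le z$, the optimal trajectories started at the componentwise minimum of $x$ and $z^\varepsilon$ converge to $X^x$, by \eqref{eq:flow2}. Dominated convergence in the inequalities of (ii) for $g^\varepsilon$ gives (ii) for $g$.\qed

\begin{example}
Let $g_i(\xi)=h_i\xi^++\beta_i\xi^-$ with $h_i>0$ and $\beta_1>\beta_2>0$, and let $R$ be unbounded. On the half-plane $\{x_1<0\}$ we have $\mu\geq\beta_1-\beta_2>0$. This half-plane is preserved by translations along $-d$ and $\ell_2$. By induction the Picard iterates are non-negative there, and so $f>0$ there. For $\xi\ge0$ the function $\xi\mapsto f(\xi,w-\xi)$ is strictly decreasing, because of the term $p\,\E\int_0^Re^{-\gamma t}m_1(\xi-d_1t)\,dt$. Property (i) therefore determines the whole curve:
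\[
\sigma_1(w)=\sup\{\xi:f(\xi,w-\xi)>0\}.
\]
By \eqref{eq:global}, $w^*$ minimizes a function of one variable, namely the cost of starting at $\sigma(w)$ and using it as the hedging point.
\end{example}

\subsection{The average cost}\label{sec:avg}
For $0\le\delta\le\rho$ let $W^\delta$ be the shortfall of a single-part system with demand rate $\delta$. It starts at $0$, grows at rate $\delta$ during repairs, and decreases at rate $1-\delta$ during up periods until it reaches $0$. Clearly $W^\delta\le W^\rho$. Let $\zeta$ be the first time after the first failure at which $W^\rho=0$.

Measured in up time, $W^\rho$ is the workload of an $M/G/1$ queue (cf.~\cite{HX}), which is stable because $\kappa\rho<1$. We use the fact that the passage times above a level of a random walk with positive drift have a finite moment of order $r\geq1$ if the negative part of the steps does~\cite[Chapter 3]{Gut}. By Assumption~\ref{ass:main}(iii) this gives $\E[\zeta^{q+1}]<\infty$. The same holds for the time needed to clear any given initial shortfall. We also use the Abelian inequality $\limsup_{\gamma\to0}\gamma J_\gamma(x,u)\le J(x,u)$.

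\begin{thm}\label{thm:avg}
Consider the optimal policies of Theorem~\ref{thm:n}, or those of Theorem~\ref{thm:two}, as functions of $\gamma$. Every sequence $\gamma\to0$ has a subsequence along which the hedging points converge and the functions $\psi_k$, respectively $\sigma$, converge locally uniformly. For any such limit policy, with region $K$, there is a constant $J^*$ such that
\[
J(x,u^x)=J^*\le J(x',u)\qquad\text{for all }x\in K,\ x'\in\R^n,\ u\in\mcU .
\]
\end{thm}

\noindent\emph{Proof.} Each of these policies keeps the surplus below $z$ and uses the full capacity away from $z$. Hence $\sum_i(z_i-X^z_{i})=W^\rho$. It follows that $X^z$ regenerates at time $\zeta$, and that $|X^z_t-z|\le\zeta$ for $t\le\zeta$. Therefore
\begin{equation}\label{eq:renewal}
\gamma J_\gamma(z,u^z)=\frac{\gamma\,\E\int_0^\zeta e^{-\gamma t}g(X^z_t)\,dt}{1-\E[e^{-\gamma\zeta}]}\ \ge\ \frac{g(z)}{(\gamma+p)\E[\zeta]} .
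\end{equation}
For one fixed policy the middle term stays bounded as $\gamma\to0$. By \eqref{eq:global} the same is true for the optimal policies, so their hedging points $z^\gamma$ are bounded. The bounds on the difference quotients do not depend on $\gamma$, and the Arzel\`a--Ascoli theorem gives the subsequence.

By \eqref{eq:flown} or \eqref{eq:flow2}, the trajectories started at $z^\gamma$ converge to the trajectory $X^z$ of the limit policy. Since $\E[\zeta^{q+1}]<\infty$, dominated convergence in \eqref{eq:renewal} shows that $\gamma$ times the optimal discounted cost from $z^\gamma$ tends to
\[
J^*:=\E\int_0^\zeta g(X^z_t)\,dt\Big/\E[\zeta].
\]
Now \eqref{eq:global} and the Abelian inequality give $J(x',u)\ge J^*$. From any $x\in K$ the limit policy reaches $z$ at finite expected cost, so $J(x,u^x)=J^*$ by the renewal reward theorem.\qed

\section{Explicit representation for quadratic costs}\label{sec:quad}
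We now let $g(x)=\sum_ic_ix_i^2$ with $c_i>0$, so that $q=2$. The parts are labeled so that
\[
c_1d_1\ge c_2d_2\ge\cdots\ge c_nd_n .
\]
Given $z\in\R^n$, call $\nu_i:=c_i(z_i-x_i)$ the \emph{index} of part $i$, and let $I$ be the set of parts with the largest index. The \emph{index policy} with hedging point $z$ acts as follows when the machine is up. If the largest index is positive, it produces only the parts in $I$, at the rates
\[
u_i=d_i+\frac{1-\sum_{l\in I}d_l}{c_i\sum_{l\in I}1/c_l},\qquad i\in I .
\]
Otherwise it produces the parts with index zero at their demand rates, and nothing else. During an up period the indices of the parts in production remain equal and the other indices increase. The set of parts in production thus only grows, and the policy defines a piecewise linear flow on all of $\R^n$.

Put $C_k:=\sum_{i\le k}1/c_i$. With the conventions $c_{n+1}y_{n+1}=0$ and $1/C_{n+1}=0$, define
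\begin{equation}\label{eq:H}
H_k(y):=\sum_{i\le k}y_i-C_kc_{k+1}y_{k+1}=\sum_{i\le k}C_i(c_iy_i-c_{i+1}y_{i+1}),\qquad \omega_k:=\frac1{C_k}-\frac1{C_{k+1}} .
\end{equation}
The \emph{virtual demand rates} are $\delta_k:=H_k(d)$. With $\delta_0:=0$, our labeling gives $\delta_0\le\delta_1\le\cdots\le\delta_n=\rho$. The $H_k$ are weighted Helmert coordinates. With $H_0:=0$ they satisfy
\begin{equation}\label{eq:helmert}
c_iy_i=\sum_{k\geq i}\frac{H_k(y)-H_{k-1}(y)}{C_k},\qquad\qquad \sum_{i=1}^nc_iy_i^2=\sum_{k=1}^n\omega_kH_k(y)^2 .
\end{equation}
The first identity follows from \eqref{eq:H}. The second follows by summing over $k<n$ the elementary relation
\[
S_k(y)^2/C_k+c_{k+1}y_{k+1}^2=S_{k+1}(y)^2/C_{k+1}+\omega_kH_k(y)^2 .
\]

We also need some moments of the single-part shortfall. These are standard queueing formulas, and we include their derivation. Let $M_l:=p\E[R^l]$ and $\Psi(s):=s+p(1-\E[e^{-sR}])$. Since $\Psi$ is concave with asymptotic slope one, the equation $\eta=\Psi(\gamma+\delta\eta)$ has a unique positive root $\eta_\gamma(\delta)$.

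\begin{lem}\label{lem:mom}
For $0\le\delta\le\rho$,
\[
\theta_\gamma(\delta):=\gamma\,\E\int_0^\infty e^{-\gamma t}W^\delta_t\,dt=\frac\delta\gamma-\frac1{\Psi(\gamma)}+\frac1{\eta_\gamma(\delta)} .
\]
Under Assumption~\ref{ass:main}(iii), the long-run mean and variance of $W^\delta$ are
\[
\theta(\delta)=\frac{\delta M_2}{2\kappa(1-\kappa\delta)},\qquad V(\delta)=\frac{\delta^2M_3}{3\kappa(1-\kappa\delta)}+(2\kappa\delta-1)\,\theta(\delta)^2,
\]
and $\theta_\gamma(\delta)\to\theta(\delta)$ as $\gamma\to0$.
\end{lem}

\noindent\emph{Proof.} Write $W:=W^\delta$ and $Z_t:=\int_0^t\alpha_s\,ds-\delta t$, so that $W_t=\sup_{s\le t}Z_s-Z_t$. Real time, as a function of accumulated up time $s$, is a subordinator $A_s$ with Laplace exponent $\Psi$. Hence $\gamma\E\int_0^\infty e^{-\gamma t}Z_t\,dt=1/\Psi(\gamma)-\delta/\gamma$. For $\eta=\eta_\gamma(\delta)$, the process $\exp(\eta(s-\delta A_s)-\gamma A_s)$ is a martingale. By optional stopping, the first time $\tau_y$ at which $Z$ reaches $y>0$ satisfies $\E[e^{-\gamma\tau_y}]=e^{-\eta y}$. Thus
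\[
\gamma\,\E\int_0^\infty e^{-\gamma t}\sup_{s\le t}Z_s\,dt=\int_0^\infty\E[e^{-\gamma\tau_y}]\,dy=1/\eta,
\]
which proves the first formula.

For the second part we may assume that $\delta>0$. Long-run averages are given by $\langle\,\cdot\,\rangle:=\E\int_0^\zeta\cdot\,dt/\E[\zeta]$. Let $U_l:=\langle\alpha\,(W)^l\rangle$, which is finite for $l\le2$, with $U_0=1/\kappa$. Over $[0,\zeta]$, the decrease of the power $(W)^{l+1}$ during up periods equals its increase during repairs. We can compute the increase from its rate, or from the failures, which have intensity $p\alpha$. For $l=1,2$ this gives
\[
(1-\delta)U_l=\delta\big(\langle(W)^l\rangle-U_l\big),\qquad (l+1)(1-\delta)U_l=\sum_{i=1}^{l+1}\binom{l+1}{i}\delta^iM_iU_{l+1-i} .
\]
The first relation says that $\langle(W)^l\rangle=U_l/\delta$. Since $M_1=\kappa-1$, the second then gives $\langle W\rangle=\theta(\delta)$ and $\langle(W)^2\rangle=V(\delta)+\theta(\delta)^2$. The last claim holds because Ces\`aro convergence implies Abel convergence.\qed

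\begin{thm}\label{thm:quad}
Let $g(x)=\sum_ic_ix_i^2$, with any number of part types.
\begin{enumerate}[(i)]
\item The index policy with hedging point
\[
z_i^\gamma=\frac1{c_i}\sum_{k=i}^n\frac{\theta_\gamma(\delta_k)-\theta_\gamma(\delta_{k-1})}{C_k}
\]
minimizes $J_\gamma(x,\cdot)$ for every $x$ with $\nu_1\ge\cdots\ge\nu_n\ge0$. This region contains $z^\gamma$ and is never left.
\item The index policy with hedging point
\[
z_i=\frac1{c_i}\sum_{k=i}^n\frac{\theta(\delta_k)-\theta(\delta_{k-1})}{C_k}
\]
minimizes $J(x,\cdot)$ for every $x\in\R^n$, and the minimal average cost is
\begin{equation}\label{eq:Jstar}
J^*=\sum_{k=1}^n\omega_kV(\delta_k).
\end{equation}
\item Let $X^z$ be the surplus under the policy in (ii), started at $z$. If $J(x,u)=J^*$, then the surplus $X$ generated by $u$ satisfies $T^{-1}\E\int_0^T|X_t-X^z_t|^2dt\to0$ as $T\to\infty$.
\end{enumerate}
\end{thm}

\noindent\emph{Proof.} \textbf{Step 1} By Remark~\ref{rem:curv}, Theorem~\ref{thm:n} applies. By Proposition~\ref{prop:psi}, each $\psi_k$ with $k<n$ is affine with slope $c_{k+1}/c_k$. The optimal flow is therefore the index policy for some hedging point $z^\gamma$, and $K=\{\nu_1\ge\cdots\ge\nu_n\ge0\}$.

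Start at $z^\gamma$ and let $Y_t:=z^\gamma-X_t$ be the shortfall, which does not depend on the location of the hedging point. We claim that
\begin{equation}\label{eq:decouple}
H_k(Y_t)=W^{\delta_k}_t,\qquad k=1,\ldots,n .
\end{equation}
By \eqref{eq:H} we have $H_k(Y_t)\ge0$, with equality if and only if $j(X_t)>k$. During repairs $H_k(Y)$ grows at rate $H_k(d)=\delta_k$. If the machine is up and $j\le k$, then $u_1+\cdots+u_k=1$ and part $k+1$ is not produced. In that case $H_k(Y)$ decreases at rate $1-\delta_k$. Once $j>k$, it remains zero until the next failure. This proves \eqref{eq:decouple}.

The condition $\pi(z^\gamma)=0$ says that $z^\gamma=\gamma\E\int_0^\infty e^{-\gamma t}Y_t\,dt$. Hence $H_k(z^\gamma)=\theta_\gamma(\delta_k)$, and (i) follows from \eqref{eq:helmert}.

\medskip\noindent\textbf{Step 2} By Lemma~\ref{lem:mom}, $z^\gamma\to z$. Theorem~\ref{thm:avg} shows that the average cost $J^*$ of $X^z=z-Y$ is a lower bound for $J(x,u)$, for all $x$ and $u$. By \eqref{eq:helmert} and \eqref{eq:decouple},
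\[
g(X^z_t)=\sum_{k=1}^n\omega_k\big(\theta(\delta_k)-W^{\delta_k}_t\big)^2,
\]
which gives \eqref{eq:Jstar}.

\medskip\noindent\textbf{Step 3} We show that the index policy attains $J^*$ from every $x\in\R^n$. Write $\|y\|_c^2:=\sum_ic_iy_i^2$. When the machine is up, the rate $u$ of the policy maximizes $\nu\cdot v$ over $v\in\Delta$. For two trajectories $X$ and $X'$ this gives
\[
\tfrac12\tfrac{d}{dt}\|X-X'\|_c^2=(\nu'-\nu)\cdot(u-u')\le0 ,
\]
and during repairs the distance is constant. Moreover, $d$ is an interior point of $\Delta$. During up periods we thus have $\frac12\frac{d}{dt}\|X-z\|_c^2=\nu\cdot(d-u)\le-\varepsilon\|X-z\|_c$ for some $\varepsilon>0$.

At each regeneration time of $X^z$ we have $\|X^x-z\|_c\le\|x-z\|_c$. With a fixed positive probability the machine then stays up long enough for $X^x$ to reach $z$. Hence $X^x$ and $X^z$ coincide after an almost surely finite time $\tau$. Since their distance is bounded,
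\[
\E|g(X^x_t)-g(X^z_t)|\le C\big(1+\E|X^z_t|^2\big)^{1/2}\,\mathbb P(\tau>t)^{1/2}.
\]
The time averages of $\E|X^z_t|^2$ are bounded, so the time averages of the right-hand side tend to zero. This completes the proof of (ii).

\medskip\noindent\textbf{Step 4} For quadratic costs, $Q(y',y)=\|y'-y\|_c^2$. Applying \eqref{eq:ver} at the point $z^\gamma$ gives
\[
\gamma\,\E\int_0^\infty e^{-\gamma t}\|X_t-z^\gamma+Y_t\|_c^2\,dt\le\gamma J_\gamma(x,u)-\gamma J_\gamma(z^\gamma,u^{z^\gamma}).
\]
The last term tends to $J^*$, by the proof of Theorem~\ref{thm:avg}. If $J(x,u)=J^*$, the Abelian inequality shows that the left-hand side tends to zero. Since $z^\gamma\to z$, we obtain (iii) by taking $\gamma=1/T$.\qed

\begin{rem}
The quantity $V(\delta)$ is the minimal average cost for one part type with demand rate $\delta$ and $c_1=1$. Thus \eqref{eq:decouple} and \eqref{eq:Jstar} say that the optimally controlled system consists of $n$ optimally controlled single-part systems, all driven by the same failures.

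The prioritized policies of~\cite{PS97,ShuP} also decompose, but with the rates $\rho_k$ in place of $\delta_k$, and the loss can be large. Take $n\ge2$ identical parts with $c_i=1$. Then $\delta_k=0$ for $k<n$, and $J^*=V(\rho)/n$. Under any prioritized policy the last part has shortfall $W^\rho-W^{\rho-\rho/n}$, so the average cost is at least $\big(\sqrt{V(\rho)}-\sqrt{V(\rho-\rho/n)}\big)^2$. The ratio of this bound to $J^*$ tends to $n$ as $\kappa\rho\uparrow1$.
\end{rem}

\end{document}
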